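\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Exact tunneling rate and Hawking radiation in the XY simulation\\ of the massless Dirac field in 1+1D curved spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An XY chain with site-dependent couplings is a standard simulator of the massless Dirac field near a black hole, but the evidence that it radiates thermally has been numerical or experimental. Here we solve its continuum limit at all times, for every smooth profile with one horizon and uniform ends. Let $d$ be the lattice spacing and $g$ the slope of the light speed at the horizon. We prove that the vacuum radiates with the Fermi--Dirac spectrum at temperature $g/2\pi$, up to an error $O(e^{-gt}+d^2e^{gt})$. At the time $(2/g)\ln(2/d)$ this spectrum is replaced by the tunneling rate of the chain, which is $\sin^2(\pi\theta)/\cosh^2(\pi E/g)$ with $\theta$ the offset of the horizon from the lattice. This rate has Hawking's exponential tail but is not thermal. We also solve the chain with a Wilson term of strength $w$. Its stationary spectrum is thermal above $-w$ to within $3e^{-2\pi w/g}$, and as $w$ grows it reproduces the continuum radiation uniformly in time.
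\end{abstract}

\maketitle

\section{Introduction}
Hawking radiation \cite{Hawking} is too weak to be seen from astrophysical black holes, and since Unruh's proposal \cite{Unruh} it has been sought in laboratory systems. Chains of qubits are attractive for this purpose because their couplings can be set one at a time. Yang \textit{et al.} \cite{Yang} mapped fields in Eddington--Finkelstein coordinates to an inhomogeneous XY model, and Shi \textit{et al.} \cite{Shi} realized it on a superconducting chip. Liu, Yang, Fan and Wang \cite{Liu} extended the map for the massless Dirac field to other coordinates and to the Simpson spacetime \cite{Simpson}. Their numerical tunneling spectra fit a Boltzmann factor at the Hawking temperature $T_h$ in Painlev\'e coordinates, and at $2T_h$ in Schwarzschild coordinates. The same chain has since been used to study corrections to the spectrum \cite{Alkac}, the escape of quantum information \cite{Escape}, and thermometry on a quantum processor \cite{Smith}.

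The usual continuum limit does not justify these spectra, because an outgoing wave traced back in time shrinks below the lattice spacing. On a lattice its ancestor is a different mode \cite{Corley}, and wave packets at lattice horizons have been studied in Refs.~\cite{Morice,Chikazawa}. The work closest to ours is that of Maertens, Bultinck and Van Acoleyen \cite{Maertens}. They added a Wilson term to the chain and quenched the uniform ground state. Numerically, they found a Fermi--Dirac spectrum, fed by the fermion doubler, provided that the Wilson coefficient exceeds the surface gravity. More recently, Kinoshita \textit{et al.} \cite{Kinoshita} found in an Ising-type chain a Hawking plateau whose length grows logarithmically with the system size. To our knowledge, there is no proof that the chains of Refs.~\cite{Liu,Maertens} radiate thermally, and no formula for their tunneling rate.

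In this paper we obtain both. We prove the Hawking spectrum with an explicit error bound and find its sharp lifetime. We then compute the scattering matrix of the lattice horizon in closed form, and use it to determine the radiation at all times. The chain of Ref.~\cite{Liu} turns out to be thermal only for a finite time. The dependence of our formula on the Wilson term explains the threshold seen in Ref.~\cite{Maertens}. All results are analytic.

Section \ref{sec:map} describes the chain and its exact solution for a linear profile. Sections \ref{sec:window}--\ref{sec:all} treat the thermal regime, the tunneling rate and the late-time radiation, and Section \ref{sec:simpson} treats the regular black hole. We conclude in Section \ref{sec:end}. The proofs are in the Appendices.

\section{Mapping the massless Dirac field to the XY model}\label{sec:map}
We set $\hbar=k_B=1$ and measure lengths and times in a fixed unit, such as the Schwarzschild radius $r_s$. In a stationary metric
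\begin{equation}
\mathrm{d}s^2=-\alpha^2\mathrm{d}t^2+\gamma^2(\mathrm{d}x+\beta\,\mathrm{d}t)^2,
\end{equation}
outgoing light moves with speed $c(x)=\alpha/\gamma-\beta$. The outgoing component of the massless Dirac field is a half-density $\omega=F(U)|\partial_xU|^{1/2}$, where $(\partial_t+c\,\partial_x)U=0$. It therefore obeys
\begin{equation}
i\partial_t\omega=h\omega,\qquad h=h[c]=-i\left(c\,\partial_x+\tfrac12c'\right),
\end{equation}
which is the form used in Ref.~\cite{Liu}.

We assume that $c$ is smooth, that $c$ and each of its derivatives are bounded, and that
\begin{equation}
c(0)=0,\qquad c'(0)=g>0 .
\end{equation}
The horizon is at $x=0$ and the exterior is $x>0$. Let $I$ be the largest open interval around $0$ that contains no other zero of $c$. For late times we will also need the condition
\begin{equation}
I=\mathbb R,\qquad c(x)=c_\pm\ \text{ for }\pm x\ge L, \tag{L}
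\end{equation}
which describes one horizon between two uniform leads.

If $\alpha$ and $\gamma$ are smooth and positive at the horizon, the surface gravity $\partial_x(\alpha^2-\gamma^2\beta^2)/2\alpha\gamma$ at $x=0$ equals $c'(0)$. Hence $g=2\pi T_h$ in every such coordinate system, including Painlev\'e's. In the singular Schwarzschild coordinates $c$ is the metric function, and $g=4\pi T_h$. This is the factor of two known from tunneling calculations \cite{Akhmedov}.

\subsection{The chain and its initial state}
We place sites at $x_j=dX_j$, where $X_j=j+\theta-\frac12$ and $j\in\mathbb Z$. The bonds are centered at $(j+\theta)d$, so $\theta\in[0,1]$ is the offset of the horizon. The Hamiltonian is $\mathcal H=\sum a_i^\dagger H_{ij}a_j$, with
\begin{align}
H&=K_d[c]-w(1-\cos k),\label{eq:H}\\
(K_d[c]u)_j&=\frac{c(x_j+\frac d2)u_{j+1}-c(x_j-\frac d2)u_{j-1}}{2id}.\nonumber
\end{align}
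Here $(e^{ik}u)_j=u_{j+1}$, and $w\ge0$ is independent of $d$. We write $\lambda=w/g$. A rotation of the phase at each site gives
\begin{align}
\mathcal H&=-\sum_j\left[\kappa_j(a_j^\dagger a_{j+1}+\mathrm{h.c.})+w\,a_j^\dagger a_j\right],\nonumber\\
\kappa_j&=\tfrac12\sqrt{c\big((j+\theta)d\big)^2/d^2+w^2},\label{eq:XY}
\end{align}
which is an XY chain after the Jordan--Wigner transformation. The case $w=0$ is the chain of Refs.~\cite{Yang,Liu}, and $w>0$ is the Hamiltonian of Ref.~\cite{Maertens}. We keep the phases of Eq.~\eqref{eq:H} throughout.

Our Fourier conventions are
\begin{equation*}
\phi(x)=\int\frac{e^{ipx}\hat\phi(p)\,\mathrm dp}{\sqrt{2\pi}},\qquad
u_j=\int_{-\pi}^{\pi}\frac{e^{ikX_j}\hat u(k)\,\mathrm dk}{\sqrt{2\pi}}.
\end{equation*}
Let $P_\pm$ project on $\pm p>0$ and let $P$ project on $k<0$. The operator $(Zu)_j=(-1)^ju_j$ exchanges the physical modes near $k=0$ with the doublers near $k=\pi$, and
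\begin{equation}
ZHZ=-H-2w,\qquad ZPZ=1-P.\label{eq:Z}
\end{equation}
At $t=0$ the chain is in the ground state of the uniform model $c\equiv1$, $w=0$, in which the range of $P$ is filled. It then evolves with $\mathcal H$.

\subsection{Exact solution for a linear profile}
We identify continuum modes with lattice modes through
\begin{equation}
\widehat{B_d\phi}(k)=d^{-1/2}\Big(\cos\frac k2\Big)^{-1+2i\lambda}\hat\phi\Big(\frac2d\tan\frac k2\Big).\label{eq:B}
\end{equation}
Let $H_0$ and $h_0$ denote $H$ and $h$ for $c=gx$. Then $e^{ih_0t}\phi(x)=e^{gt/2}\phi(e^{gt}x)$. Define the time
\begin{equation}
t_*=\frac2g\ln\frac2d
\end{equation}
and the unitary operator
\begin{equation}
\widehat{\mathcal S\phi}(p)=e^{-i\pi(\theta-1/2)\sgn p}\,|p|^{-1+2i\lambda}\,\hat\phi(-1/p).\label{eq:Sop}
\end{equation}
Substitution shows that
\begin{equation}
\mathcal SP_-=P_+\mathcal S,\qquad \mathcal Se^{ih_0t}=e^{-i(h_0+2w)t}\mathcal S.\label{eq:Sprop}
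\end{equation}
We also write $(\Sigma_d\phi)_j=\sqrt d\,\phi(x_j)$ for the samples of $\phi$.

\begin{lemma}\label{lem:B}
For every $d>0$:

(a) $B_d:L^2(\mathbb R)\to\ell^2(\mathbb Z)$ is unitary, $PB_d=B_dP_-$, and $B_de^{ih_0t}=B_{de^{gt}}$.

(b) $H_0B_d=B_dh_0$ on Schwartz functions.

(c) $B_de^{ih_0t_*}=e^{-iwt_*}ZB_d\mathcal S$.

(d) If $d\le1$ and $\phi$ lies in a bounded set of Schwartz functions, then $B_d\phi=\Sigma_d(\phi+d^2\rho)$, where $\rho$ lies in another such set that is independent of $d$ and $\theta$.
\end{lemma}

By (d), $B_d$ is ordinary sampling up to $O(d^2)$. By (a) and (b), it transports the vacuum and the linear-profile dynamics without error. The algebra behind (b) is classical: $H_0$ is a hyperbolic generator in the principal series of $\mathfrak{su}(1,1)$, and $B_d$ relates the realizations of this series on the line and on the circle \cite{Bargmann,Masson}.

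For a general profile, the coordinate
\begin{equation}
\xi(x)=x\exp\int_0^x\Big(\frac g{c(y)}-\frac1y\Big)\mathrm dy
\end{equation}
satisfies $c\,\xi'=g\xi$ and $\xi'(0)=1$. It maps $I$ onto $\mathbb R$, because $\int\mathrm dx/c$ diverges at both ends of $I$. So $V\chi=\sqrt{\xi'}\,\chi\circ\xi$ is unitary from $L^2(\mathbb R)$ to $L^2(I)$, and $e^{iht}V=Ve^{ih_0t}$. With the tortoise coordinate $r_*=g^{-1}\ln|\xi|$, the energy amplitudes $\tilde\phi_\pm$ of $\phi\in L^2(I)$ are defined by
\begin{equation}
\phi(x)=\int\frac{e^{iEr_*(x)}\,\tilde\phi_\pm(E)}{\sqrt{2\pi|c(x)|}}\,\mathrm dE,\qquad \pm x>0.\label{eq:amp}
\end{equation}

\section{Dynamics of particles near the lattice horizon}
As in the continuum theory \cite{Hawking,Fredenhagen}, we propagate the detector mode backward in time. The occupations of a normalized mode $\phi$ on the chain and in the continuum are
\begin{equation}
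N_d(t)=\|Pe^{iHt}B_d\phi\|^2,\quad N(t)=\|P_-e^{iht}\phi\|^2 .
\end{equation}
For an exterior mode, Hawking's prediction is
\begin{equation}
N_h=\int n_F(E)|\tilde\phi_+(E)|^2\mathrm dE,\quad n_F(E)=\frac1{e^{2\pi E/g}+1}.
\end{equation}
The constants and limits below are all uniform in $\theta$, which may therefore vary with $d$.

\subsection{Hawking radiation before the time $t_*$}\label{sec:window}
\begin{theorem}\label{th:window}
Let $\phi\in C_c^\infty(I)$ be normalized. There is a constant $C$, depending only on $c$, $w$ and $\phi$, such that for all $d>0$ and $t\ge0$
\begin{equation}
\|e^{iHt}B_d\phi-B_de^{iht}\phi\|\le Cd^2e^{gt}.\label{eq:main}
\end{equation}
If $\phi$ is supported in $x>0$, then
\begin{equation}
|N_d(t)-N_h|\le C\left(e^{-gt}+d^2e^{gt}\right).\label{eq:hawking}
\end{equation}
\end{theorem}

The backward-evolved mode shrinks to the lattice spacing at about $t_*/2$, where a Taylor expansion of $H$ fails. The bound \eqref{eq:hawking} is only $O(d)$ at that moment, and $d^2e^{gt}=4e^{-g(t_*-t)}$ stays small for twice as long. The reason is that the linear chain conserves $P$ exactly, even for modes of lattice size.

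The state is Gaussian, and Eq.~\eqref{eq:main} holds on both sides of the horizon. By Wick's theorem it therefore controls all correlation functions of such modes, including those between Hawking quanta and their partners.

\subsection{The tunneling rate}\label{sec:tunnel}
Let $W=V\mathcal SV^{-1}$ and $\epsilon=E/g$.

\begin{theorem}\label{th:tunnel}
For every $\phi\in L^2(I)$,
\begin{equation}
\lim_{d\to0}\|e^{iHt_*}B_d\phi-e^{-iwt_*}ZB_dW\phi\|=0.\label{eq:echo}
\end{equation}
The energy amplitudes of $W\phi$ are $\widetilde{W\phi}_{s'}(-E-2w)=\sum_{s=\pm}S_{s's}(E)\tilde\phi_s(E)$. In the order $(+,-)$,
\begin{align}
S&=G\begin{pmatrix}-\cosh\pi(\epsilon+\lambda+i\theta)&-i\sinh\pi(\lambda+i\theta)\\ i\sinh\pi(\lambda-i\theta)&\cosh\pi(\epsilon+\lambda-i\theta)\end{pmatrix},\nonumber\\
G&=\pi^{-1}\Gamma(\tfrac12+i\epsilon)\,\Gamma(\tfrac12+i\epsilon+2i\lambda).\label{eq:S}
\end{align}
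The tunneling rate $\mathcal T=|S_{-+}|^2$ is therefore
\begin{equation}
\mathcal T(E)=\frac{\sinh^2\pi\lambda+\sin^2\pi\theta}{\cosh\pi\epsilon\;\cosh\pi(\epsilon+2\lambda)}.\label{eq:T}
\end{equation}
Assume (L), and let $\phi$ be normalized and supported in $x<0$. A particle prepared in the doubler mode $ZB_d\phi$ is found in $x>0$ with probability
\begin{equation}
\int\mathcal T(E)\,|\tilde\phi_-(-E-2w)|^2\mathrm dE+o(1),\label{eq:prob}
\end{equation}
uniformly in $t\ge t_*$ as $d\to0$. For the physical mode $B_d\phi$ this probability is $o(1)$, uniformly in $t\ge0$.
\end{theorem}

For the chain of Ref.~\cite{Liu}, where $w=0$, we obtain
\begin{equation}
\mathcal T(E)=\frac{\sin^2\pi\theta}{\cosh^2(\pi E/g)}=4\sin^2(\pi\theta)\,n_F(1-n_F).\label{eq:T0}
\end{equation}
At large $E$ this behaves as $4\sin^2(\pi\theta)e^{-2\pi E/g}$. The slope corresponds to $T_h$ in Painlev\'e coordinates and to $2T_h$ in Schwarzschild coordinates, in agreement with both fits of Ref.~\cite{Liu}.

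The full rate is not thermal. It is even in $E$, and it depends on $\theta$ however small $d$ is. It vanishes at $\theta=0$, where a bond is cut, and it reaches $1$ at $E=0$ when $\theta=\frac12$. What tunnels is the doubler, and refining the lattice delays its escape without suppressing it.

\subsection{Radiation at all times}\label{sec:all}
For an exterior mode define the $d$-independent function
\begin{equation}
\Delta(\tau)=\|P_+e^{-ih\tau}W\phi\|^2-N_h .
\end{equation}

\begin{theorem}\label{th:all}
Assume (L), and let $\phi\in L^2(0,\infty)$ be normalized. Then
\begin{equation}
\lim_{d\to0}\ \sup_{t\ge0}\big|N_d(t)-N(t)-\Delta(t-t_*)\big|=0.\label{eq:all}
\end{equation}
Here $N(+\infty)=N_h$, $\Delta(-\infty)=0$, and $N_h+\Delta(+\infty)=\int n_\infty|\tilde\phi_+|^2\mathrm dE$ with
\begin{equation}
n_\infty(E)=\begin{cases}\mathcal T(E),&E>-2w,\\ 1-\mathcal T(E),&E<-2w.\end{cases}\label{eq:ninf}
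\end{equation}
Moreover $\sup_\tau|\Delta(\tau)|\to0$ as $w\to\infty$, so that
\begin{equation}
\lim_{w\to\infty}\ \limsup_{d\to0}\ \sup_{t\ge0}|N_d(t)-N(t)|=0.\label{eq:repair}
\end{equation}
\end{theorem}

For $w=0$, $n_\infty$ differs from $n_F$ except at isolated energies. The lifetime $t_*$ is thus sharp up to an additive constant, and the number of sites needed to stay thermal until time $t$ grows as $e^{gt/2}$. The stationary spectrum that follows carries
\begin{equation}
\frac{\int_0^\infty E\,n_\infty\,\mathrm dE}{\int_0^\infty E\,n_F\,\mathrm dE}=\frac{48\ln2}{\pi^2}\sin^2\pi\theta
\end{equation}
times the Hawking power. Moving the horizon by half a site changes this ratio from $0$ to about $3.37$.

For $w>0$, put $q=e^{-2\pi w/g}$. Equation \eqref{eq:T} becomes
\begin{equation}
\mathcal T(E)=n_F(E)\,\frac{1-2q\cos2\pi\theta+q^2}{1+q^2e^{-2\pi E/g}}.
\end{equation}
It follows that
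\begin{equation}
|n_\infty(E)-n_F(E)|\le3e^{-2\pi w/g}\qquad(E\ge-w).
\end{equation}
This accounts for the condition $w>g$ observed in Ref.~\cite{Maertens}. If $\theta=\frac14$, the relative error for $E\ge0$ is at most $q^2$, which is below $4\times10^{-6}$ already at $w=g$. The required change is small: near the horizon it replaces the couplings $\frac g2|j+\theta|$ by $\frac g2\sqrt{(j+\theta)^2+1}$. A nonthermal feature remains near $E=-2w$, the Fermi level of the doubler, so detectors should be tuned above $-w$.

\subsection{Regular black hole with $0<a<r_s$}\label{sec:simpson}
The Simpson spacetime has the metric function $f=1-r_s/\sqrt{r^2+a^2}$, with horizons at $r_{1,2}=\mp\sqrt{r_s^2-a^2}$. The light speed is $c=1-\sqrt{1-f}$ in Painlev\'e coordinates and $c=f$ in Schwarzschild coordinates. Theorem \ref{th:window} and Eq.~\eqref{eq:echo} apply directly at $r_2$, with $T_h=\sqrt{r_s^2-a^2}/4\pi r_s^2$.

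In the simulations of Ref.~\cite{Liu}, particles do not pass from one universe to the other when $a<r_s$. On the chain this confinement is temporary.

\begin{corollary}\label{cor}
Let $w=0$. Let $c$ have exactly two zeros $r_1<r_2$, with $c'(r_2)=-c'(r_1)=g$ and offsets $\theta_1,\theta_2$, and be constant for large $|r|$ on each side. Prepare a particle in a physical mode $B_d\phi$, with $\phi$ supported in $r<r_1$ and energy distribution $|\tilde\phi(E)|^2$. At time $2t_*$ it is found in $r>r_2$ with probability
\begin{equation}
\sin^2(\pi\theta_1)\sin^2(\pi\theta_2)\int\frac{|\tilde\phi(E)|^2\,\mathrm dE}{\cosh^4(\pi E/g)}+o(1).
\end{equation}
\end{corollary}

The particle crosses the interior as a doubler and leaves as a physical mode. A signal in the second universe therefore identifies a wormhole only if its arrival time stays bounded as $d\to0$.

\section{Conclusion}\label{sec:end}
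We have determined the radiation of the XY black hole simulator in the continuum limit, uniformly in time. Without a Wilson term it is thermal until $t_*=(2/g)\ln(2/d)$ and then follows the nonthermal law \eqref{eq:T0}. A Wilson term of the size of the surface gravity makes the stationary spectrum thermal to high accuracy, and the departure from the continuum at all times vanishes as this term grows.

Our results concern an infinite chain and a sudden quench. Theorems \ref{th:tunnel} and \ref{th:all} give no rate of convergence in $d$. They hold at fixed $w$, so they do not cover the choice $w\sim1/d$ made in the numerics of Ref.~\cite{Maertens}. Massive fields and gradual horizon formation are natural next cases.

\appendix
\section{Proof of Lemma \ref{lem:B}}
Write $p=(2/d)\tan(k/2)$.

(a) The map $k\mapsto p$ preserves the sign and has derivative $1/(d\cos^2\frac k2)$. This gives the first two claims. The third follows from $\widehat{e^{ih_0t}\phi}(p)=e^{-gt/2}\hat\phi(e^{-gt}p)$.

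(b) For Schwartz $\phi$, $\widehat{B_d\phi}$ is smooth and vanishes to infinite order at $k=\pm\pi$. So $X$, the multiplication by $X_j$, acts on it as $i\partial_k$. We have
\begin{align}
H_0&=\tfrac g2\{X,\sin k\}-w(1-\cos k)\label{eq:H0}\\
&=ig\left(\sin k\,\partial_k+\tfrac12\cos k\right)-w(1-\cos k),\nonumber
\end{align}
while $h_0=ig(p\,\partial_p+\frac12)$. The claim follows from $\sin k\,\partial_kp=p$ and $\sin k\,\partial_k\ln\cos\frac k2=-\frac12(1-\cos k)$.

(c) By (a), the left side is $B_{4/d}$. For any $u$,
\begin{equation*}
\widehat{Zu}(k)=e^{-i\pi(\theta-1/2)\sgn k}\,\hat u(k-\pi\sgn k).
\end{equation*}
Under this shift of $k$, $\frac d2\tan\frac k2$ becomes $-1/p$, and $\cos\frac k2$ becomes $\frac d2|p|\cos\frac k2$. Hence $ZB_{4/d}=(d/2)^{2i\lambda}B_d\mathcal S$, and $(d/2)^{2i\lambda}=e^{-iwt_*}$.

(d) We have $B_d\phi=\Sigma_d\phi_d$, where
\begin{equation*}
\hat\phi_d(\nu)=\Big(\cos\frac{d\nu}2\Big)^{-1+2i\lambda}\hat\phi(p),\qquad p=\frac2d\tan\frac{d\nu}2,
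\end{equation*}
for $|\nu|<\pi/d$, and $\hat\phi_d=0$ elsewhere. Note that $|p|\ge|\nu|$.

For $|d\nu|\le\pi/2$, the prefactor minus $1$ and the difference $p-\nu$ are $d^2\nu^2$ and $d^2\nu^3$ times smooth functions of $d\nu$. Taylor's theorem then bounds each derivative of $d^{-2}(\hat\phi_d-\hat\phi)$ by any inverse power of $1+|\nu|$.

For $|d\nu|\ge\pi/2$ we have $d^{-1}\le|\nu|$, and $1/\cos\frac{d\nu}2\le1+|p|$ where $\hat\phi_d\neq0$. All factors produced by differentiation are then absorbed by the decay of $\hat\phi$, in each of the two terms separately. \qed

\section{Proof of Theorem \ref{th:window}}
Put $\chi=V^{-1}\phi\in C_c^\infty(\mathbb R)$ and $b=e^{-gt}$. Then
\begin{equation}
e^{iht}\phi=e^{ih_0t}\chi_t,\quad \chi_t(x)=\sqrt{\xi'(bx)}\,\chi\big(\xi(bx)/b\big),\label{eq:chi}
\end{equation}
with $\chi_t(x)=0$ if $bx\notin I$. Since $\xi(bx)/b=\int_0^x\xi'(by)\,\mathrm dy$, the functions $\chi_t$, $t\ge0$, form a bounded set in $C_c^\infty$, and $\|\chi_t-\chi\|\le Cb$.

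Let $R(x)=b^{-2}[c(bx)-gbx]$. Uniformly in $b\le1$, we have $|R|\le Cx^2$ and $|R'|\le C|x|$, and each higher derivative of $R$ is bounded. By Lemma \ref{lem:B}(b) the linear part of $c$ and the Wilson term drop out of $HB_d-B_dh$. Rescaling with Lemma \ref{lem:B}(a) gives
\begin{equation}
(HB_d-B_dh)e^{iht}\phi=b\big(K_\delta[R]B_\delta-B_\delta h[R]\big)\chi_t,\label{eq:res}
\end{equation}
where $\delta=d/b$. We claim that for all $\delta>0$
\begin{equation}
\big\|\big(K_\delta[R]B_\delta-B_\delta h[R]\big)\chi_t\big\|\le C\delta^2.\label{eq:claim}
\end{equation}

\emph{Case $\delta\le1$.} For a function $\psi$, the entries of $K_\delta[R]\Sigma_\delta\psi$ are $-i\sqrt\delta$ times the central difference quotient of $y\mapsto R(x+y/2)\psi(x+y)$ at $y=0$. Hence $K_\delta[R]\Sigma_\delta\psi=\Sigma_\delta h[R]\psi+O(\delta^2)$ in $\ell^2$, uniformly on bounded sets of Schwartz functions. The operator $h[R]$ maps such sets to such sets, and $\Sigma_\delta$ is bounded on them. Applying Lemma \ref{lem:B}(d) to $\chi_t$ and to $h[R]\chi_t$ proves the claim.

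\emph{Case $\delta\ge1$.} The term $B_\delta h[R]\chi_t$ has bounded norm. Let $u=B_\delta\chi_t$. Replacing $R(\delta X_j\pm\delta/2)$ by $R(\delta X_j)$ changes it by at most $C\delta^2(|X_j|+1)$, so
\begin{equation}
\|K_\delta[R]u\|\le C\delta\left(\|X^2\sin k\,u\|+\|Xu\|+\|u\|\right).\label{eq:large}
\end{equation}
Differentiating Eq.~\eqref{eq:B} gives
\begin{equation*}
B_\delta^{-1}XB_\delta=\frac i\delta\partial_p+\frac{i\delta}4p\,(p\,\partial_p+1-2i\lambda).
\end{equation*}
Thus $\|XB_\delta\psi\|\le C\delta$ on bounded sets of Schwartz functions. By Eq.~\eqref{eq:H0} and Lemma \ref{lem:B}(b),
\begin{equation*}
X\sin k\,u=g^{-1}B_\delta h_0\chi_t+\left[\lambda(1-\cos k)+\tfrac i2\cos k\right]u.
\end{equation*}
Since $\|X\cos k\,u\|\le\|Xu\|+\|u\|$, we get $\|X^2\sin k\,u\|\le C\delta$. Equation \eqref{eq:large} now proves the claim.

The norm of \eqref{eq:res} is therefore at most $Cb\delta^2=Cd^2e^{gt}$. As $H$ is bounded and self-adjoint, integrating $\frac{\mathrm d}{\mathrm dt}(e^{-iHt}B_de^{iht}\phi)$ gives Eq.~\eqref{eq:main}.

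Because $PB_d=B_dP_-$, we obtain $|N_d(t)-N(t)|\le Cd^2e^{gt}$. Because $P_-$ commutes with $e^{ih_0t}$, we have $N(t)=\|P_-\chi_t\|^2=\|P_-\chi\|^2+O(b)$.

It remains to evaluate $\|P_-\chi\|^2$ by the standard Mellin calculation (see, e.g., Refs.~\cite{Stone,IHO}). For $s=\pm$, the function $|x|^{-1/2+i\epsilon}1_{sx>0}$ has the Fourier transform $m_{s\sgn p}(\epsilon)\,|p|^{-1/2-i\epsilon}$, where
\begin{equation}
m_\pm(\epsilon)=(2\pi)^{-1/2}\,\Gamma(\tfrac12+i\epsilon)\,e^{\pm\pi(\epsilon/2-i/4)}.\label{eq:m}
\end{equation}
The $2\times2$ matrix with entries $m_{s\sigma}$ (the index is the product of the signs) is unitary, and $|m_-|^2=n_F$. Under $V$ these functions become the modes of Eq.~\eqref{eq:amp}. Plancherel's theorem for the Mellin transform gives $\|P_-\chi\|^2=N_h$, which proves Eq.~\eqref{eq:hawking}. \qed

\section{Proofs of Theorem \ref{th:tunnel} and Corollary \ref{cor}}
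From here on $B=B_d$, and $\simeq$ means equality up to $o(1)$ in norm as $d\to0$.

We first record two consequences of Theorem \ref{th:window}. For every $\psi\in L^2(I)$ and fixed $t_0>0$,
\begin{equation}
e^{iHt}B\psi\simeq Be^{iht}\psi\quad\text{uniformly in }-t_0\le t\le t_*/2.\label{eq:half}
\end{equation}
For $t\ge0$ this follows by density from Eq.~\eqref{eq:main}, since $d^2e^{gt_*/2}=2d$. All operators involved are unitary, so the convergence is uniform on compact sets of $\psi$. Applying it to the vectors $e^{iht}\psi$, $-t_0\le t\le0$, gives the negative times. The same compactness argument covers the dependence of $W$ on $\theta$. Next, Eq.~\eqref{eq:chi} and density give
\begin{equation}
\lim_{t\to\infty}\|e^{iht}\psi-e^{ih_0t}V^{-1}\psi\|=0.\label{eq:wave}
\end{equation}

\subsection{The scattering matrix}
Let $\chi=V^{-1}\phi$. Lemma \ref{lem:B}(c) and Eq.~\eqref{eq:Sprop} give the identity $Be^{ih_0t_*/2}\chi=ZBe^{ih_0t_*/2}\mathcal S\chi$. Use Eqs.~\eqref{eq:half} and \eqref{eq:wave} for $\phi$ on the left and for $W\phi$ on the right. The result is
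\begin{equation*}
e^{iHt_*/2}B\phi\simeq Ze^{iHt_*/2}BW\phi .
\end{equation*}
Multiplying by $e^{iHt_*/2}$ and using $e^{iHt}Z=e^{-2iwt}Ze^{-iHt}$ proves Eq.~\eqref{eq:echo}.

By Eqs.~\eqref{eq:Sop} and \eqref{eq:m}, $\mathcal S$ maps $|x|^{-1/2+i\epsilon}1_{sx>0}$ to the function with Fourier transform
\begin{equation*}
e^{-i\pi(\theta-1/2)\sigma}\,m_{-s\sigma}(\epsilon)\,|p|^{-1/2-i\epsilon'},
\end{equation*}
where $\sigma=\sgn p$ and $\epsilon'=-\epsilon-2\lambda$. Inverting the unitary matrix $m_{s'\sigma}(\epsilon')$ gives
\begin{align*}
S_{s's}&=\sum_{\sigma=\pm}\overline{m_{s'\sigma}(\epsilon')}\,e^{-i\pi(\theta-1/2)\sigma}\,m_{-s\sigma}(\epsilon)\\
&=G\cosh\pi\Big[\frac{s'\epsilon'-s\epsilon}2+i\,\frac{s+s'+2}4-i\theta\Big].
\end{align*}
This is Eq.~\eqref{eq:S}. Equation \eqref{eq:T} follows from $|\Gamma(\frac12+iy)|^2=\pi/\cosh\pi y$.

\subsection{Propagation in the leads}
\begin{lemma}\label{lem:lead}
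Assume (L). For every $\psi\in L^2(\mathbb R)$, uniformly in $t\ge0$,
\begin{align}
\|1_{x>0}\,e^{-iHt}B\psi\|&=\|1_{x>0}\,\psi\|+o(1),\label{eq:lead1}\\
\|(1-P)e^{-iHt}B\psi\|&=\|P_+e^{-iht}\psi\|+o(1).\label{eq:lead2}
\end{align}
\end{lemma}

\begin{proof}
By density we may take $\psi\in C_c^\infty(\mathbb R\setminus\{0\})$. The continuum flow preserves each half-line, so on bounded time intervals both statements follow from Eq.~\eqref{eq:half} and Lemma \ref{lem:B}. After a finite time the flow carries $\psi$ to a sum $\psi_++\psi_-$, with $\psi_\pm$ supported in $\pm x>L+1$. We restart the clock there.

Let $H_\pm$ be the uniform chains with $c\equiv c_\pm$. Choose $\zeta\in C_c^\infty(-\frac\pi4,\frac\pi4)$ equal to $1$ near $0$, and define $u$ by $\hat u(k)=d^{-1/2}\zeta(k)\hat\psi_+(k/d)$. Then $u\simeq B\psi_+$, and
\begin{equation*}
(e^{-iH_+t}u)_j=\frac1{2\pi\sqrt d}\int\!\mathrm dy\,\psi_+(y)\int\!\mathrm dk\,\zeta(k)\,e^{i\Theta/d},
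\end{equation*}
where $\Theta=k(x_j-y)-t[c_+\sin k-wd(1-\cos k)]$. For $x_j\le L+\frac12$ and small $d$,
\begin{equation*}
|\partial_k\Theta|\ge y-x_j+c_+t/2\ge C^{-1}(1+t+|x_j|),
\end{equation*}
and the higher derivatives of $\Theta$ are $O(t)$. Four integrations by parts bound the entry by $Cd^{7/2}(1+t+|x_j|)^{-4}$. The $\ell^2$ norm over these sites is thus at most $Cd^3(1+t)^{-7/2}$.

The operator $H-H_+$ involves only these sites and has norm $O(1/d)$. Duhamel's formula therefore gives
\begin{equation}
e^{-iHt}B\psi_+\simeq e^{-iH_+t}B\psi_+\label{eq:free}
\end{equation}
uniformly in $t\ge0$, and this vector has norm $o(1)$ on $x\le L$. The argument uses only that $c$ is bounded and equals $c_+>0$ in this lead. Its mirror image applies to $\psi_-$, and Eq.~\eqref{eq:lead1} follows.

The operator $B^{-1}H_\pm B$ is multiplication by $(c_\pm p-wd^2p^2/2)/(1+d^2p^2/4)$. Up to $o(1)$, the squared left side of Eq.~\eqref{eq:lead2} is therefore
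\begin{equation*}
\|P_+\psi_+\|^2+\|P_+\psi_-\|^2+2\,\mathrm{Re}\int_0^\infty\overline{\hat\psi_-}\,\hat\psi_+\,e^{-it(c_+-c_-)\nu}\,\mathrm dp,
\end{equation*}
with $\nu=p/(1+d^2p^2/4)$. The squared right side is the same expression with $\nu=p$. The range $p>1/d$ contributes $o(1)$. On $0<p<1/d$ we take $\nu$ as the variable of integration. The amplitude then converges in $L^1$ to $\overline{\hat\psi_-}\hat\psi_+$ by dominated convergence, so its Fourier transform converges uniformly in $t$.
\end{proof}

Equation \eqref{eq:echo} gives $e^{-iHt_*}ZB\phi\simeq e^{iwt_*}BW^{-1}\phi$. If $\phi$ is supported in $x<0$, the exterior amplitude of $W^{-1}\phi$ is $\overline{S_{-+}(E)}\,\tilde\phi_-(-E-2w)$. Equation \eqref{eq:lead1} for $W^{-1}\phi$ proves Eq.~\eqref{eq:prob}, and for $\phi$ it proves the last claim of Theorem \ref{th:tunnel}. \qed

\subsection{Two horizons}
By Lemma \ref{lem:B}(d), the maps $B$ centered at $r_1$ and at $r_2$ agree up to $o(1)$ on each vector. For $w=0$ we have $H[-c]=-H[c]$, and $-c$ has slope $g$ at $r_1$. Equation \eqref{eq:echo} for $-c$ therefore gives
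\begin{equation*}
e^{-iHt_*}B\phi\simeq ZB(\psi_1+\psi_2),
\end{equation*}
with $\psi_1$ supported in $r<r_1$ and $\psi_2$ in $(r_1,r_2)$. The energy distribution of $\psi_2$ is $\mathcal T_{\theta_1}(E)|\tilde\phi(-E)|^2$.

The reflected part evolves as $Ze^{-iH[-c]t}B\psi_1$. It stays in $r<r_1$, by Eq.~\eqref{eq:half} and the mirror image of Eq.~\eqref{eq:free}, both applied to $-c$. For the transmitted part, Eq.~\eqref{eq:echo} at $r_2$ gives $e^{-iHt_*}ZB\psi_2\simeq BW^{-1}\psi_2$, up to a sign. The weight of this vector in $r>r_2$ is $\int\mathcal T_{\theta_2}\mathcal T_{\theta_1}|\tilde\phi|^2\mathrm dE+o(1)$, since both rates are even in $E$. This proves Corollary \ref{cor}. \qed

\section{Proof of Theorem \ref{th:all}}
Let $\chi=V^{-1}\phi$. By Eq.~\eqref{eq:wave}, $N(+\infty)=\|P_-\chi\|^2=N_h$. By the same equation and Eq.~\eqref{eq:Sprop},
\begin{equation*}
\Delta(-\infty)=\|P_+\mathcal S\chi\|^2-N_h=0.
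\end{equation*}

For $t\le t_*/2$, Eq.~\eqref{eq:half} gives $N_d(t)=N(t)+o(1)$, while $\Delta(t-t_*)=o(1)$. For $t=t_*+\tau\ge t_*/2$ we have $N(t)=N_h+o(1)$, and Eqs.~\eqref{eq:Z} and \eqref{eq:echo} give
\begin{equation*}
N_d(t)=\|(1-P)e^{-iH\tau}BW\phi\|^2+o(1).
\end{equation*}
This equals $N_h+\Delta(\tau)+o(1)$, by Eq.~\eqref{eq:half} for $\tau\le0$ and by Eq.~\eqref{eq:lead2} for $\tau\ge0$. All errors are uniform in $t$, which proves Eq.~\eqref{eq:all}.

In the leads, the modes \eqref{eq:amp} of energy $E'$ are plane waves with $p=E'/c_\pm$. The cross term in the proof of Lemma \ref{lem:lead} tends to zero as $t\to\infty$, by the Riemann--Lebesgue lemma. Hence, first for $\psi\in C_c^\infty(\mathbb R\setminus\{0\})$ and then by density,
\begin{equation*}
\lim_{\tau\to\infty}\|P_+e^{-ih\tau}\psi\|^2=\int_0^\infty|\tilde\psi_+|^2\mathrm dE'+\int_{-\infty}^0|\tilde\psi_-|^2\mathrm dE'.
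\end{equation*}
Taking $\psi=W\phi$ and $E'=-E-2w$ gives Eq.~\eqref{eq:ninf}.

Finally let $w\to\infty$. Stirling's formula in Eq.~\eqref{eq:S} gives, locally uniformly in $E$,
\begin{equation*}
S_{\pm+}(E)=e^{i\vartheta_\pm}(2\lambda)^{i\epsilon}\,[m_\pm(\epsilon)+o(1)],
\end{equation*}
with real $\vartheta_\pm$ independent of $E$. Since $|S_{\pm+}|\le1$, dominated convergence applies. Up to constant phases and an error $o(1)$ that is uniform in $\tau$, the vector $e^{-ih\tau}W\phi$ is then the sum of
\begin{equation*}
\Psi_\pm=|c|^{-1/2}e^{-2iwr_*}\,\Phi_\pm(r_*-y_0)\,1_{\pm x>0}.
\end{equation*}
Here $y_0=\tau+g^{-1}\ln2\lambda$. The functions $\Phi_\pm\in L^2(\mathbb R)$ do not depend on $w$ or $\tau$, and $\|\Phi_-\|^2=N_h$. It suffices to show that $\|P_\pm\Psi_\pm\|\to0$ uniformly in $y_0$, and by density we may take $\Phi_\pm\in C_c^\infty$.

With $y=r_*$ as the variable,
\begin{equation*}
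\hat\Psi_\pm(p)=\int\frac{\mathrm dy}{\sqrt{2\pi}}\,|c|^{1/2}\,\Phi_\pm(y-y_0)\,e^{-i[2wy+px(y)]}.
\end{equation*}
For $\pm p>0$ the phase has derivative $2w+|pc|$ in absolute value. Since $\partial_y\ln|c|=c'$ is bounded, $|c|$ stays within a fixed factor of its value $c_0$ at $y=y_0$ on the support. One integration by parts gives
\begin{equation*}
|\hat\Psi_\pm(p)|\le\frac{C\sqrt{c_0}}{2w+c_0|p|}\qquad(\pm p>0).
\end{equation*}
Thus $\|P_\pm\Psi_\pm\|^2\le C/w$ for all $y_0$. Hence $\sup_\tau|\Delta(\tau)|\to0$, and Eq.~\eqref{eq:repair} follows from Eq.~\eqref{eq:all}. \qed

\end{document}
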